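\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem*{question*}{\bf Question}

\numberwithin{equation}{section}

\newcommand{\nai}[2]{\langle #1,#2\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}

\title[Lipschitz Vectors and Groups of Finite Type]{Unitarizability, Lipschitz Vectors,\\ and Polish Groups of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an action $\pi$ of a countable group $\Gamma$ on a separable Hilbert space $H$ by bounded linear operators. Ando, Matsuzawa, Thom and T\"ornquist proved that the unitarily representable group $H\rtimes_\pi\Gamma$ is SIN exactly when $\pi$ is uniformly bounded, and of finite type exactly when $\pi$ is unitarizable. We give a short, self-contained proof of their theorem. In place of the Maurey--Nikishin factorization, we take the point of minimal norm in one explicit convex subset of a Hilbert space. This point yields a $\Gamma$-fixed vector whose $H$-orbit map is Lipschitz, and the derivative of that map unitarizes $\pi$.
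\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the class $\mathscr{U}_{\rm fin}$ of Polish groups of \emph{finite type}, which serve as target groups in Popa's cocycle superrigidity theorem \cite{Po07}. Up to isomorphism, they are the closed subgroups of the unitary groups of finite von Neumann algebras with separable predual. Every such group is unitarily representable and has small invariant neighborhoods (SIN). The converse was raised in \cite[\S6.5]{Po07}.

\begin{question*}[Popa]
Does $\mathscr{U}_{\rm fin}$ contain every Polish group that is both SIN and unitarily representable?
\end{question*}

Ando and Matsuzawa \cite{AM12} gave a positive answer for amenable groups. The general answer is negative, by the following theorem of Ando, Matsuzawa, Thom and T\"ornquist. Our purpose is to give a simpler proof of it.

\begin{theorem}[Main Theorem, \cite{AMTT}]\label{thm: main}
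Suppose that $\pi\colon\Gamma\to\GL(H)$ is a representation of a countable discrete group on a separable Hilbert space, and put $G=H\rtimes_\pi\Gamma$.
\begin{itemize}
\item[{\rm (a)}] The group $G$ is Polish and unitarily representable. It is {\rm SIN} if and only if $\pi$ is uniformly bounded, meaning that $\|\pi\|:=\sup_{s\in\Gamma}\|\pi(s)\|$ is finite.
\item[{\rm (b)}] For uniformly bounded $\pi$, the statements below are equivalent.
\begin{itemize}
\item[{\rm (i)}] $G\in\mathscr{U}_{\rm fin}$.
\item[{\rm (ii)}] Some character $f$ of $H$ generates a neighborhood basis of $0$ and satisfies $f\circ\pi(s)=f$ for every $s\in\Gamma$.
\item[{\rm (iii)}] $\pi$ is unitarizable: for some $V\in\GL(H)$, all the operators $V^{-1}\pi(s)V$ are unitary.
\end{itemize}
\end{itemize}
\end{theorem}

Any uniformly bounded representation that cannot be unitarized thus gives a counterexample to Popa's question. Amenable groups have no such representations, by work of Day, Dixmier and Nakamura--Takeda, whereas non-abelian free groups do; see \cite{Pisier01} for both facts and their history. A recent preprint \cite{OpenAI26} announces that every non-amenable discrete group has one. Pestov \cite{Pestov20} derived a connected counterexample from Theorem \ref{thm: main}. None of these results enters our proof.

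The difficulty in Theorem \ref{thm: main} is to reach (b)(iii). The proof in \cite{AMTT}, the only earlier one known to us, differentiates an embedding of $G$ to obtain a linear map $T$ from $H$ to an algebra of affiliated operators, realized as $L^0(X,m)$. The invariant inner product is then $\int\varphi\,T\xi\,T\eta\,{\rm d}m$, where the weight $\varphi$ comes from an equivariant form of the factorization theorem of Nikishin \cite{Nikishin70} and Maurey \cite{Maurey74}. The construction of $\varphi$ uses rearrangements, a minimax lemma and a Khintchine inequality in $L^0$. A comparison of the measure, strong resolvent and $L^2$ topologies then shows that the new norm is equivalent to the old one.

Let us describe our argument. It reverses the order: we first regularize a vector, and only then differentiate. A function $f$ as in (ii) gives a unitary representation of $G$ with a $\Gamma$-fixed unit vector $\Omega$; let $U$ be its restriction to $H$. We average $\Omega$ repeatedly with the operators $\frac12(U(\eta)+U(-\eta))$, and record in an extra real coordinate a cost for each step, comparable to $\|\eta\|^2$. In the closed convex hull of the resulting pairs, let $(v,t)$ be the point of minimal norm. Then:
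\begin{itemize}
\item $v$ is $\Gamma$-fixed, because this point is unique;
\item $v$ is close to $\Omega$, because the cost $t$ is at most $1$;
\item $\xi\mapsto U(\xi)v$ is Lipschitz, because one more averaging step cannot decrease the norm of $(v,t)$.
\end{itemize}
These three properties say that the derivative of $\xi\mapsto U(\xi)v$ at $0$ is, respectively, equivariant, bounded below and bounded above. Hence $\pi$ is unitarizable. Besides elementary Hilbert space geometry, this uses only the GNS construction and Stone's theorem.

Several ingredients have earlier sources. Linearizing a positive definite function on a Banach space goes back at least to Aharoni--Maurey--Mityagin \cite{AMM85}, and the use of random signs to Nikishin and Maurey. Finding a fixed point as an element of minimal norm is the device of Alaoglu--Birkhoff \cite{AB40}. It also provides the invariance of the weight in \cite{AMTT}, from which we take the invariant norm $\|\cdot\|_\pi$ and the final complexification as well. The routine parts of the theorem, in \S\ref{sec: easy}, follow \cite{Gao05,AM12,AMTT}. What we believe to be new is the convex set with its cost coordinate, and the derivation of the Lipschitz estimate from minimality (Proposition \ref{prop: Lipschitz}). As a byproduct, the equivariant Maurey--Nikishin theorem itself follows in a few lines (Corollary \ref{cor: MN}).

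\section{The class $\mathscr{U}_{\rm fin}$ and semidirect products}\label{sec: easy}

In this section we fix the terminology and prove all of Theorem \ref{thm: main} except the implication (b)(ii)$\Rightarrow$(iii). Unitary groups carry the strong operator topology, and an \emph{embedding} is an isomorphism of topological groups onto a closed subgroup.

\begin{definition}
Let $G$ be a Polish group with identity $e$.
\begin{itemize}
\item[(i)] $G$ is \emph{unitarily representable} if it embeds into $\mathcal U(\ell^2(\mathbb N))$. It is of \emph{finite type} if it embeds into $\mathcal U(M)$ for a finite von Neumann algebra $M$ with separable predual. It is \emph{SIN} if the conjugation-invariant neighborhoods of $e$ form a neighborhood basis.
\item[(ii)] $\mathcal P(G)$ consists of the continuous positive definite functions $\phi$ with $\phi(e)=1$. Its conjugation-invariant members are called \emph{characters}.
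\item[(iii)] $\phi\in\mathcal P(G)$ \emph{generates a neighborhood basis} of $e$ if the sets $\{g:|1-\phi(g)|<r\}$, $r>0$, form one. Equivalently, $\phi(g_n)\to1$ implies $g_n\to e$.
\end{itemize}
\end{definition}

The GNS construction attaches to $\phi\in\mathcal P(G)$ a strongly continuous unitary representation $\sigma$ on a Hilbert space $K$, with a cyclic unit vector $\Omega$ such that $\phi(g)=\nai{\sigma(g)\Omega}{\Omega}$. Note that
\begin{equation}\label{eq: GNS}
|1-\phi(g)|^2\le\|\sigma(g)\Omega-\Omega\|^2=2-2\re\phi(g).
\end{equation}
The following lemma is standard \cite{Gao05,AM12}. A proof is given in the Appendix.

\begin{lemma}\label{lem: standard}
If some element of $\mathcal P(G)$ generates a neighborhood basis of $e$, then the Polish group $G$ is unitarily representable. Some character does so if and only if $G$ is of finite type.
\end{lemma}

From now on, $G=H\rtimes_\pi\Gamma$ with $H\ne\{0\}$. The product is $(\xi,s)(\xi',s')=(\xi+\pi(s)\xi',ss')$. The group operations are continuous for the product topology, so $G$ is Polish. The subgroup $H\times\{1\}$ is open and normal, and
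\begin{equation}\label{eq: conj}
(\eta,s)(\xi,1)(\eta,s)^{-1}=(\pi(s)\xi,1).
\end{equation}
When $\pi$ is uniformly bounded, we put $\|\xi\|_\pi:=\sup_{s\in\Gamma}\|\pi(s)\xi\|$. This norm is $\pi$-invariant, and $\|\xi\|\le\|\xi\|_\pi\le\|\pi\|\|\xi\|$.

For $V\in\GL(H)$, define
\[
\phi_V(\xi,s):=\begin{cases}e^{-\|V^{-1}\xi\|^2}&(s=1),\\ 0&(s\ne1).\end{cases}
\]
The Gaussian $e^{-\|V^{-1}\xi\|^2}$ is positive definite on $H$, because on each finite-dimensional real subspace it is the Fourier transform of a probability measure. Extension by zero from a subgroup preserves positive definiteness, since the matrices to be tested split into blocks along the cosets. Thus $\phi_V\in\mathcal P(G)$, and it clearly generates a neighborhood basis of $e$.

\begin{proof}[Proof of Theorem \ref{thm: main} {\rm (a)}]
Lemma \ref{lem: standard}, applied to any $\phi_V$, shows that $G$ is unitarily representable. If $\pi$ is uniformly bounded, then by \eqref{eq: conj} the sets $\{(\xi,1):\|\xi\|_\pi<r\}$ form a basis of invariant neighborhoods. Conversely, if $G$ is SIN, then some invariant neighborhood lies in $\{(\xi,1):\|\xi\|\le1\}$. It contains $\{(\xi,1):\|\xi\|\le r\}$ for some $r>0$, and \eqref{eq: conj} gives $\|\pi\|\le1/r$.
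\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} {\rm (b)(iii)$\Rightarrow$(i)$\Rightarrow$(ii)}]
If $V$ is as in (iii), then $\|V^{-1}\pi(s)\xi\|=\|V^{-1}\xi\|$ for all $s$ and $\xi$. By \eqref{eq: conj}, $\phi_V$ is a character, so (i) follows from Lemma \ref{lem: standard}. If (i) holds, the same lemma provides a character $\phi$ of $G$ that generates a neighborhood basis of $e$. By \eqref{eq: conj}, $f(\xi):=\phi(\xi,1)$ satisfies (ii).
\end{proof}

\section{Invariant Lipschitz vectors}

Throughout this section, $\pi$ is uniformly bounded. The remaining implication is the following.

\begin{theorem}\label{thm: key}
If a $\pi$-invariant function $f\in\mathcal P(H)$ generates a neighborhood basis of $0$, then $\pi$ is unitarizable.
\end{theorem}

Let $\sigma$ be a strongly continuous unitary representation of $G$ on a Hilbert space $K$. We write $U(\xi):=\sigma(\xi,1)$ and $W(s):=\sigma(0,s)$, so that
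\begin{equation}\label{eq: cov}
W(s)U(\xi)=U(\pi(s)\xi)W(s).
\end{equation}
The next proposition is the heart of the proof.

\begin{proposition}\label{prop: Lipschitz}
Let $\Omega\in K$ be a $W$-fixed unit vector, and let $\varepsilon>0$. There exist a $W$-fixed vector $v\in K$ and a constant $L>0$ such that $\|v-\Omega\|\le\varepsilon$ and
\begin{equation}\label{eq: Lip}
\|U(\xi)v-v\|\le L\|\xi\|,\qquad\xi\in H.
\end{equation}
\end{proposition}

\begin{proof}
The function $\xi\mapsto\|U(\xi)\Omega-\Omega\|$ is at most $\varepsilon/2$ near $0$ and at most $2$ everywhere. Hence there is $\lambda>0$ with
\begin{equation}\label{eq: lambda}
\|U(\xi)\Omega-\Omega\|\le\frac{\varepsilon}{2}\left(1+\lambda\|\xi\|^2\right),\qquad\xi\in H.
\end{equation}
Put $A_\eta:=\frac12(U(\eta)+U(-\eta))$. In the real Hilbert space $K\oplus\mathbb R$, let $C$ be the closed convex hull of
\[
Z:=\Big\{\Big(A_{\eta_1}\cdots A_{\eta_n}\Omega,\ \lambda\sum_{j=1}^n\|\eta_j\|_\pi^2\Big):\ n\ge0,\ \eta_1,\dots,\eta_n\in H\Big\},
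\]
and let $(v,t)$ be the unique point of minimal norm in $C$. The case $n=0$ gives $(\Omega,0)\in C$, so $\|v\|\le1$ and $t\le1$.

\smallskip\noindent\emph{The vector $v$ is $W$-fixed.}
By \eqref{eq: cov},
\[
W(s)A_{\eta_1}\cdots A_{\eta_n}\Omega=A_{\pi(s)\eta_1}\cdots A_{\pi(s)\eta_n}\Omega.
\]
Since $\|\cdot\|_\pi$ is invariant, the linear isometry $W(s)\oplus1$ preserves $Z$, and hence $C$. By uniqueness it fixes $(v,t)$.

\smallskip\noindent\emph{The vector $v$ is close to $\Omega$.}
Given $\eta_1,\dots,\eta_n$, let $\zeta=\pm\eta_1\pm\dots\pm\eta_n$, and let $\mathbb E$ denote the average over all choices of signs. Then
\begin{equation}\label{eq: signs}
A_{\eta_1}\cdots A_{\eta_n}=\mathbb E\,U(\zeta),\qquad
\mathbb E\|\zeta\|^2=\sum_{j=1}^n\|\eta_j\|^2\le\sum_{j=1}^n\|\eta_j\|_\pi^2.
\end{equation}
Averaging \eqref{eq: lambda} over $\xi=\zeta$, we see that every $(w,r)\in Z$ satisfies $\|w-\Omega\|\le\frac\varepsilon2(1+r)$. This inequality defines a closed convex set, so it holds on $C$. As $t\le1$, we get $\|v-\Omega\|\le\varepsilon$.

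\smallskip\noindent\emph{The Lipschitz estimate.}
Fix $\eta\in H$ and put $a:=\lambda\|\eta\|_\pi^2$. The continuous affine map $(w,r)\mapsto(A_\eta w,r+a)$ sends $Z$ into $Z$, and hence $C$ into $C$. By minimality,
\[
\|v\|^2+t^2\le\|A_\eta v\|^2+(t+a)^2.
\]
The parallelogram law for the vectors $U(\eta)v$ and $U(-\eta)v$, together with $\|v\|\le1$ and $t\le1$, now gives
\[
\tfrac14\|U(2\eta)v-v\|^2=\|v\|^2-\|A_\eta v\|^2\le\min\{1,\,2a+a^2\}\le3a.
\]
With $\eta=\xi/2$, this is \eqref{eq: Lip} for $L=\sqrt{3\lambda}\,\|\pi\|$.
\end{proof}

Next we differentiate. Recall Stone's theorem \cite[Theorems VIII.7 and VIII.8]{RS80}: a strongly continuous one-parameter unitary group has the form $h\mapsto e^{ihB}$ with $B$ self-adjoint, and $h^{-1}(e^{ihB}v-v)\to iBv$ as $h\to0$ for every $v$ in the domain of $B$.

\begin{lemma}\label{lem: derivative}
Let $v\in K$ be $W$-fixed and satisfy \eqref{eq: Lip}. Then $D\xi:=\lim_{h\to0}h^{-1}(U(h\xi)v-v)$ exists for every $\xi\in H$. The map $D\colon H\to K$ is real-linear, and
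\[
D\pi(s)=W(s)D,\qquad \|U(\xi)v-v\|\le\|D\xi\|\le L\|\xi\|\qquad(s\in\Gamma,\ \xi\in H).
\]
\end{lemma}

\begin{proof}
Fix $\xi$, write $U(h\xi)=e^{ihB}$, and let $\nu$ be the spectral measure of $B$ at $v$. By Fatou's lemma and \eqref{eq: Lip},
\[
\int x^2\,{\rm d}\nu(x)\le\liminf_{n\to\infty}\int n^2|e^{ix/n}-1|^2\,{\rm d}\nu(x)
=\liminf_{n\to\infty}n^2\|U(\xi/n)v-v\|^2\le L^2\|\xi\|^2.
\]
So $v$ is in the domain of $B$, the limit $D\xi=iBv$ exists, and $\|D\xi\|\le L\|\xi\|$. The lower bound follows from $|e^{ix}-1|\le|x|$. Real homogeneity is clear. For additivity, let $h\to0$ in
\[
\frac{U(h\xi+h\eta)v-v}{h}=\frac{U(h\xi)v-v}{h}+U(h\xi)\,\frac{U(h\eta)v-v}{h}.
\]
Finally, \eqref{eq: cov} and $W(s)v=v$ give $U(h\pi(s)\xi)v-v=W(s)(U(h\xi)v-v)$, whence $D\pi(s)=W(s)D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: key}]
Put $\phi(\xi,s):=f(\xi)$. The invariance of $f$ gives $\phi((\xi',s')^{-1}(\xi,s))=f(\xi-\xi')$, so $\phi\in\mathcal P(G)$. Let $(\sigma,K,\Omega)$ be its GNS triple. Since $\phi(0,s)=1$, the vector $\Omega$ is $W$-fixed by \eqref{eq: GNS}. Since $f$ generates a neighborhood basis of $0$, \eqref{eq: GNS} also shows that
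\[
\varepsilon:=\tfrac13\inf_{\|\xi\|=1}\|U(\xi)\Omega-\Omega\|>0.
\]
Take $v$ and $L$ from Proposition \ref{prop: Lipschitz}, and $D$ from Lemma \ref{lem: derivative}. For $\|\xi\|=1$,
\[
\|D\xi\|\ge\|U(\xi)v-v\|\ge\|U(\xi)\Omega-\Omega\|-2\|v-\Omega\|\ge\varepsilon.
\]
Therefore
\[
\varepsilon\|\xi\|\le\|D\xi\|\le L\|\xi\|,\qquad\|D\pi(s)\xi\|=\|D\xi\|\qquad(\xi\in H,\ s\in\Gamma).
\]

It remains to account for complex scalars. The real inner product
\[
b(\xi,\eta):=\re\nai{D\xi}{D\eta}+\re\nai{D(i\xi)}{D(i\eta)}
\]
is invariant under $\pi(\Gamma)$ and under multiplication by $i$, and its norm is equivalent to $\|\cdot\|$. Write $b(\xi,\eta)=\re\nai{P\xi}{\eta}$ with $P$ bounded and real-linear. Invariance under $i$ makes $P$ complex-linear, so $P$ is a positive invertible operator on $H$. Put $V:=P^{-1/2}$. Then $\|V^{-1}\xi\|^2=b(\xi,\xi)$ is $\pi$-invariant, so each $V^{-1}\pi(s)V$ is an invertible isometry, that is, a unitary. (If $H$ is real, omit the second term of $b$.)
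\end{proof}

This completes the proof of Theorem \ref{thm: main}. The equivariant factorization theorem of \cite{AMTT} was not needed, but it is a direct consequence of Proposition \ref{prop: Lipschitz}.

\begin{corollary}\label{cor: MN}
Let $\Gamma$ act on a probability space $(X,m)$ preserving $m$. Let $T\colon H\to L^0(X,m;\mathbb R)$ be real-linear and continuous in measure, with $T(\pi(s)\xi)=(T\xi)\circ s^{-1}$. Then there is a $\Gamma$-invariant, almost everywhere positive $\varphi\in L^\infty(X,m)$ such that
\[
\int_X\varphi\,(T\xi)^2\,{\rm d}m\le\|\xi\|^2,\qquad\xi\in H.
\]
\end{corollary}

\begin{proof}
On $K=L^2(X,m)$, put $U(\xi)w=e^{iT\xi}w$ and $W(s)w=w\circ s^{-1}$. This defines a strongly continuous unitary representation of $G$. Proposition \ref{prop: Lipschitz}, with $\Omega=1$ and $\varepsilon=1/n$, gives $\Gamma$-invariant functions $v_n$ and constants $L_n$, which we may take to be at least $1$. By \eqref{eq: Lip} and Fatou's lemma, $\int|v_n|^2(T\xi)^2\,{\rm d}m\le L_n^2\|\xi\|^2$. Moreover, $m(\{v_n=0\})\le\|v_n-1\|_2^2\le n^{-2}$. Hence $\varphi:=\sum_{n\ge1}2^{-n}L_n^{-2}\min\{1,|v_n|^2\}$ has the required properties.
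\end{proof}

\begin{remark}
In Proposition \ref{prop: Lipschitz}, the geometry of $H$ enters only through \eqref{eq: signs}. The proof therefore applies to any Banach space of type $2$, that is, one in which $\mathbb E\|\sum_j\pm\eta_j\|^2\le c\sum_j\|\eta_j\|^2$ for some constant $c$. One only has to replace $\lambda$ by $c\lambda$ from the definition of $Z$ onward. This recovers the extension to type $2$ spaces noted in \cite{AMTT}. On the other hand, even for a Hilbert space one cannot ask for $v$ to be a smooth vector: Belti\c{t}\u{a} and Neeb \cite{BN08} found a continuous unitary representation of $L^2([0,1],\mathbb R)$ whose only smooth vector is $0$.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem: standard}]
Let $\phi\in\mathcal P(G)$ generate a neighborhood basis of $e$, and let $(\sigma,K,\Omega)$ be its GNS triple. The space $K$ is separable because $G$ is. By \eqref{eq: GNS}, $\sigma(g_n)\to1$ implies $g_n\to e$, so $\sigma$ is a topological isomorphism onto its image. Being Polish, the image is a dense $G_\delta$ subgroup of its closure in $\mathcal U(K)$. By Baire's theorem it meets each of its cosets in that closure, so it is closed. Since $\mathcal U(K)$ embeds into $\mathcal U(\ell^2(\mathbb N))$, the group $G$ is unitarily representable.

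Suppose in addition that $\phi$ is a character, and let $M:=\sigma(G)''$, which has separable predual. The normal state $\tau(x):=\nai{x\Omega}{\Omega}$ is tracial on the linear span of $\sigma(G)$, and hence on $M$. If $\tau(x^*x)=0$, then $\|x\sigma(g)\Omega\|^2=\tau(\sigma(g)^*x^*x\sigma(g))=0$ for all $g$, so $x=0$. Thus $M$ has a faithful tracial state and is finite, and $\sigma$ embeds $G$ into $\mathcal U(M)$.

Conversely, let $\alpha\colon G\to\mathcal U(M)$ be an embedding, with $M$ finite and with separable predual. Choose a faithful normal tracial state $\tau$ on $M$. The norm $\|x\|_2=\tau(x^*x)^{1/2}$ induces the strong topology on $\mathcal U(M)$, and $\|\alpha(g)-1\|_2^2=2-2\re\tau(\alpha(g))$. Hence the character $\tau\circ\alpha$ generates a neighborhood basis of $e$.
\end{proof}

Allowing arbitrary finite $M$ in the definition of finite type makes no difference. Indeed, the strong topology on $\mathcal U(M)$ is then induced by the $2$-seminorms of all normal tracial states. A sequence $(\tau_k)_{k\ge1}$ of them suffices at the identity of the first countable group $\alpha(G)$, and the last argument applies to $\tau=\sum_k2^{-k}\tau_k$. One may also require $M$ to be a II$_1$-factor, by \cite[Lemma 2.6]{Po07}.

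\end{document}
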